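\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\D}{\nabla}
\newcommand{\inn}[2]{\left\langle #1,#2\right\rangle}

\title{Prescribed curvature equations below the eigenvalue exponent}
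\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curvature equation, eigenvalue problem, self-similar solution}

\begin{document}

\begin{abstract}
We consider closed convex hypersurfaces satisfying $\inn{X}{\nu}^{p-1}\si_k(\kappa)=\la\psi(\nu)$. The case $p=k+1$ is the eigenvalue problem solved by Lee for even data. For even or group-invariant data we find a smooth, strictly convex solution for every $p>1-k$, whereas the range known before was $p\ge1$. The group-invariant statement fails at $p=1-k$. For data without symmetry and every $p>1$ we find a solution with at most one singular point. Smooth solvability and uniqueness persist on an interval of exponents below $k+1$, and this interval necessarily depends on the data.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le k<n$ and a smooth, positive function $\psi$ on $\bS^n$. We look for a number $\la>0$ and a closed hypersurface $\Si\subset\R^{n+1}$ such that
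\begin{align}\label{eq:Lp}
\inn{X}{\nu(X)}^{p-1}\si_k(\kappa(X))=\la\psi(\nu(X))\quad\text{for }X\in\Si.
\end{align}
Here $\nu$ is the outer unit normal, $\kappa$ is the vector of principal curvatures, and $\si_k$ is the $k$th elementary symmetric polynomial. For $p=k+1$ the equation is unchanged by dilations and $\la$ is an eigenvalue. For other $p$, the value of $\la$ only fixes the size of $\Si$.

Solutions of \eqref{eq:Lp} move homothetically under anisotropic curvature flows. They expand if $p>1$. If $p<1$, they are self-shrinkers of
\begin{align}\label{eq:flow}
\partial_tX=-\left(\frac{\si_k(\kappa)}{\psi(\nu)}\right)^{\frac1{1-p}}\nu .
\end{align}
The excluded case $k=n$ is the $L_p$ Minkowski problem, where variational methods are available; see \cite{CW06}.

Lee \cite{Lee} proved that for even $\psi$ and $p=k+1$ there is exactly one eigenvalue, and that its hypersurface is strictly convex and unique up to dilation. Mei, Wang, and Weng \cite{MWW} removed the evenness assumption. For $p>k+1$ and arbitrary $\psi$, a strictly convex solution exists by Guan, Ren, and Wang \cite{GRW}, and it is unique for each $\la$ by \cite{Lee}.

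Below the eigenvalue exponent, the known existence theorems require symmetry. Guan and Guan \cite{GG} treated $p=1$ for data invariant under a group without fixed points, and Hu and Ivaki \cite{HI} treated $1<p<k+1$ for even data. Capillary versions have since appeared in \cite{HI26,MWW25}. For $1-k\le p<1$ and constant $\psi$, Gao, Li, and Ma \cite{GLM} showed that every strictly convex solution is a sphere. We know of no existence theorem for general even $\psi$ when $p<1$ and $k<n$.

\medskip

We use two notions of solution.

\begin{definition}
Let $K\subset\R^{n+1}$ be a compact convex set with nonempty interior and $0\in K$. We call $\Si=\partial K$
\begin{enumerate}[(i)]
\item a \textit{generalized solution} if $\Si\setminus\{0\}$ is smooth, has positive principal curvatures, and satisfies \eqref{eq:Lp} for some $\la>0$;
\item a \textit{regular solution} if, in addition, $0$ is an interior point of $K$.
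\end{enumerate}
\end{definition}

A closed subgroup $G\subset O(n+1)$ is \textit{without fixed points} if no unit vector is fixed by all its elements. Even functions correspond to $G=\{\pm I\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le k<n$, and let $\psi\in C^\infty(\bS^n)$ be positive.
\begin{enumerate}[(i)]
\item If $\psi$ is invariant under a group $G$ without fixed points, in particular if $\psi$ is even, then \eqref{eq:Lp} has a $G$-invariant regular solution for every $p>1-k$.
\item For arbitrary $\psi$, equation \eqref{eq:Lp} has a generalized solution for every $p>1$.
\item For arbitrary $\psi$, there is $p_0=p_0(n,k,\psi)<k+1$ such that, for every $p>p_0$, equation \eqref{eq:Lp} has a regular solution, and only one up to dilation.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The main novelty is the range $1-k<p<1$ in part (i). It gives self-shrinkers of \eqref{eq:flow} for every power greater than $1/k$, and it contains the logarithmic case $p=0$ when $k\ge2$.
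\item Parts (ii) and (iii) are new for $p<k+1$. For $p\ge k+1$ we use the results of \cite{GRW,Lee,MWW} stated above.
\item We make no claim about uniqueness for $p\le p_0$, or about data without symmetry for $p\le1$.
\end{enumerate}
\end{remark}

The second theorem shows that the interval in part (i) cannot be enlarged, that the singular point in part (ii) does occur, and that $p_0$ must depend on $\psi$.

\begin{theorem}\label{thm:2}
Let $1\le k<n$.
\begin{enumerate}[(i)]
\item If $1-k-\frac{2k}{n}\le p\le1-k$ and $\psi(x)=\frac{n-k}{k}+x_{n+1}^2$, then \eqref{eq:Lp} has no $O(n)\times O(1)$-invariant regular solution.
\item For each $p\in(1,k+1)$ there is a smooth, positive $\psi$ for which \eqref{eq:Lp} has no regular solution.
\end{enumerate}
\end{theorem}

Part (i) does not exclude solutions with less symmetry. Loss of positivity of the support function, as in part (ii), is known for the $L_p$ Minkowski and Christoffel--Minkowski problems \cite{CW06,GX}.

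\medskip

The difficulty for $p<1$ is to keep the body from becoming long or flat. We start from the test function of Choi and Daskalopoulos \cite{CD} and Brendle, Choi, and Daskalopoulos \cite{BCD}, which was adapted to $\si_k$ in \cite{GLM}. A nonconstant $\psi$ creates error terms in that computation which have no sign. We lower the coefficient of $|X|^2$ and add to the support function a term built from the John ellipsoid of the solution. The maximum principle then gives an inequality among the semi-axes of this ellipsoid. Two further inequalities, one from a comparison with a paraboloid and one from a projection, force all the semi-axes to be comparable. For $p>1$ we combine a regularization in the spirit of \cite{CW06} with a weighted form of the gradient estimates in \cite{HI,MWW}.

Section \ref{sec:pre} contains notation and three general lemmas. Sections \ref{sec:neg} and \ref{sec:pos} bound the support function for $p<1$ and $p>1$, respectively, and Section \ref{sec:curv} bounds the curvatures. Theorems \ref{thm:main} and \ref{thm:2} are proved in Sections \ref{sec:pf} and \ref{sec:pf2}.

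\section{Preliminaries}\label{sec:pre}

Our reference for convex geometry is \cite{Sch}. Put $N=n+1$ and $H_j=\si_j/\binom nj$. For a function $h$ on $\bS^n$, write $W[h]=\D^2h+hI$. A smooth function $u$ with $W=W[u]>0$ is the support function of a convex body $K$. The point of $\Si=\partial K$ with normal $x$ is $X=\D u+ux$, so
\[
|X|^2=u^2+|\D u|^2\le R^2,\qquad R:=\max u .
\]
The eigenvalues $r_1\ge\dots\ge r_n$ of $W$ are the principal radii $1/\kappa_i$. The tensor $\D W$ is totally symmetric, and
\begin{align}\label{eq:comm}
\D_i\D_iW_{11}=\D_1\D_1W_{ii}+W_{11}-W_{ii}.
\end{align}

On positive definite matrices, the function
\[
F(W)=H_k(W^{-1})^{-1/k}=\big(H_n(W)/H_{n-k}(W)\big)^{1/k}
\]
is increasing, concave, and homogeneous of degree one, with $F(I)=1$. Hence
\begin{align}\label{eq:conc}
F^{ij}(W)B_{ij}\ge F(B)\quad\text{for }B>0,\qquad\text{and}\qquad nF(W)\le\operatorname{tr}W.
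\end{align}
Equation \eqref{eq:Lp} is equivalent to
\begin{align}\label{eq:mu}
F(W)=\mu fu^\al,\qquad \al=\frac{p-1}{k},\quad f=\psi^{-1/k},\quad \mu^k=\binom nk\la^{-1}.
\end{align}
If $\al\ne1$, a dilation makes $\mu=1$. We work with the equation
\begin{align}\label{eq:phi}
F(W)=f\vp(u),\qquad
\vp(u)=\begin{cases}u^\al&\text{if }-1<\al\le0,\\ u(u+\e)^{\al-1}&\text{if }0<\al<1,\end{cases}
\end{align}
where $0\le\e<1$. A \textit{solution} of \eqref{eq:phi} is always smooth, with $u>0$ and $W>0$. In both cases,
\begin{align}\label{eq:s}
\al\le s:=\frac{u\vp'}{\vp}<1,\qquad u^2(\log\vp)''\ge-1.
\end{align}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $k$, $p$, and an upper bound for $\|\log f\|_{C^2}$.

Set $g=\log F(W)$, $\cL=F^{-1}F^{ij}\D_i\D_j$, and $\cT=F^{-1}\sum_iF^{ii}$. At a given point we use a frame with $W=\operatorname{diag}(r_i)$, and we write $u_i$, $g_{11}$, etc.\ for covariant derivatives. Then $\cL=\sum_i\frac{\om_i}{r_i}\D_i\D_i$, where
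\[
\om_i=\frac{r_iF^{ii}}{F}=\frac1k\left(1-\frac{\si_k(\kappa|i)}{\si_k(\kappa)}\right)>0
\]
and $(\kappa|i)$ is $\kappa$ with $\kappa_i$ deleted. These numbers have sum one and $\om_1$ is the smallest, so $\om_1\le1/2$. From \eqref{eq:conc} and $\D(|X|^2/2)=W\D u$ we get
\begin{align}\label{eq:L}
\cT\ge\frac1F,\qquad \cL u=1-u\cT,\qquad \cL\frac{|X|^2}{2}=\inn{\D g}{\D u}+\sum_i\om_ir_i-u.
\end{align}

We differentiate the largest radius by the method of \cite{BCD}.

\begin{lemma}\label{lem:r1}
Let $\zeta$ be smooth, with $\zeta\ge r_1$ everywhere and equality at $x_0$. Let $m$ be the multiplicity of $r_1$ at $x_0$. Then at $x_0$ we have $\zeta_j=0$ for $1<j\le m$, and
\[
\cL\zeta\ge g_{11}+g_1^2-1+r_1\cT+\sum_{j>m}\frac{2\om_j\zeta_j^2}{r_j(r_1-r_j)}.
\]
\end{lemma}

\begin{proof}
Extend the frame by parallel transport along $t\mapsto\exp_{x_0}(te_i)$. The form $\zeta I-W$ is nonnegative, and at $t=0$ it vanishes on the span of $e_1,\dots,e_m$. Thus $\D_iW_{jl}=\zeta_i\delta_{jl}$ for $j,l\le m$. In particular $\zeta_j=\D_jW_{11}=\D_1W_{1j}$ for all $j$, and this is zero for $1<j\le m$. Evaluating the form on $e_1+t\sum_{j>m}\frac{\D_iW_{1j}}{r_1-r_j}e_j$ to second order in $t$ gives
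\begin{align}\label{eq:zeta}
\zeta_{ii}\ge\D_i\D_iW_{11}+2\sum_{j>m}\frac{(\D_iW_{1j})^2}{r_1-r_j}.
\end{align}
Next, differentiate $F(W)=e^g$ twice in the direction $e_1$. Concavity and the formula for the second derivative of a function of the eigenvalues give
\[
\sum_iF^{ii}\D_1\D_1W_{ii}\ge F(g_{11}+g_1^2)+2\sum_{j>m}\frac{F^{jj}-F^{11}}{r_1-r_j}\zeta_j^2.
\]
Multiply \eqref{eq:zeta} by $F^{ii}/F$ and sum over $i$, keeping the last term of \eqref{eq:zeta} only for $i=1$. With \eqref{eq:comm} this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\Pi$ be a $(k+1)$-dimensional subspace, and let $K_\Pi$ be the orthogonal projection of $K$ onto $\Pi$. Then
\[
\int_{\bS^n\cap\Pi}uF(W)^k\le(k+1)\binom nk\operatorname{vol}_{k+1}(K_\Pi).
\]
\end{lemma}

\begin{proof}
The support function of $K_\Pi$ is the restriction of $u$, and its matrix of radii $W'$ is the restriction of $W$ to a $k$-plane. By interlacing, $\det W'\ge r_{n-k+1}\cdots r_n\ge1/\si_k(\kappa)=F^k/\binom nk$. Now use $\int u\det W'=(k+1)\operatorname{vol}_{k+1}(K_\Pi)$.
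\end{proof}

The last lemma is known. For increasing $\vp$ we recall the argument, which is that of \cite{KLP}.

\begin{lemma}\label{lem:iso}
Let $f\equiv1$. If $\al\ne0$, then \eqref{eq:phi} has exactly one solution, and it is constant. If $\al=0$, the same holds among functions invariant under a group without fixed points.
\end{lemma}

\begin{proof}
We show that $\Si$ is a sphere. For $\al<0$ this is the theorem of \cite{GLM}: a closed, strictly convex hypersurface with $\si_k^\beta=\inn X\nu$, where $k<n$ and $\beta\ge1/k$, is a round sphere.

For $\al\ge0$, let $S$ be the shape operator and $T$ the $(k-1)$th Newton tensor of $\Si$. We have $\operatorname{div}(TX^\top)=k\binom nk(H_{k-1}-uH_k)$ and $\D^\Si u=SX^\top$. Multiply the first identity by $\vp(u)^k=1/H_k$ and integrate by parts. Since $\vp'\ge0$, $TS>0$, and $H_{k-1}/H_k\ge1/H_1$, we obtain
\[
\int_\Si\Big(\frac1{H_1}-u\Big)\le\int_\Si\Big(\frac{H_{k-1}}{H_k}-u\Big)\le0.
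\]
By Ros's inequality \cite{Ros}, the left side is nonnegative and vanishes only for spheres.

The center of the sphere is the origin, by the equation if $\al\ne0$ and by invariance if $\al=0$. Its radius is the unique positive root of $\vp(\rho)=\rho$.
\end{proof}

\section{Inradius and diameter estimates for $1-k<p<1$}\label{sec:neg}

In this section $b=-\al\in(0,1)$ and $q=kb=1-p$. Let $u$ be a solution of $F(W)=fu^{-b}$ that is invariant under a group without fixed points. The John ellipsoid $\cE$ of $K$ is invariant as well, so it is centered at the origin and $\cE\subset K\subset N\cE$. Let $a_1\le\dots\le a_N$ be its semi-axes, and use their directions $E_1,\dots,E_N$ as coordinate axes. Then
\[
a_1\le u,\qquad a_N\le R\le Na_N.
\]
Our aim is to bound $a_N/a_1$.

The first two lemmas do not use the equation. The first is a variant of an inequality of Chou and Wang \cite{CW00}, which is also used in \cite{HI}.

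\begin{lemma}\label{lem:M}
If $a_N\ge3Na_1$, then $M:=\max\big(ur_1-\frac12|X|^2\big)\ge c_0R^2$, where $c_0=1/(50N^4)$.
\end{lemma}

\begin{proof}
At a minimum of $u$ we have $r_1\ge u=|X|$, so $M>0$. Let $\Phi=(M+\frac12|X|^2)/u^2$. At a maximum of $\Phi$ we have $W\D u=2u\Phi\D u$. Since $u\Phi\ge r_1$, this forces $\D u=0$ there. Consequently, on all of $\bS^n$,
\[
\tfrac12+\tfrac12|\D\log u|^2\le\Phi\le\tfrac12+M/a_1^2 .
\]
Choose $\theta\in(0,\pi/2]$ with $\sin\theta=3Na_1/a_N$, so that $\theta\le5Na_1/a_N$. We have $u(E_1)\le Na_1$ and $u(\cos\theta\,E_1+\sin\theta\,E_N)\ge3Na_1$. Hence
\[
1<\log3\le\theta\sqrt{2M}/a_1\le5N\sqrt{2M}/a_N,
\]
and the claim follows from $R\le Na_N$.
\end{proof}

\begin{lemma}\label{lem:h}
There is a smooth function $h$ on $\bS^n$ such that $0<h\le u$, $|\D h|\le R$, $W[h]>0$, and
\[
F(W[h])\ge k^{-1}(a_1\cdots a_k)^{1/k}.
\]
\end{lemma}

\begin{proof}
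Put
\[
h^{(j)}(x)=\Big(\sum_{i=1}^N\min\{a_i,a_j\}^2x_i^2\Big)^{1/2},\qquad h=\frac1k\sum_{j=1}^kh^{(j)}.
\]
Each $h^{(j)}$ is the support function of an ellipsoid contained in $\cE$. This gives the first three properties.

Let $\xi$ be a unit vector in $x^\perp\cap\operatorname{span}(E_j,\dots,E_N)$. Then $h^{(j)}(x+t\xi)^2=h^{(j)}(x)^2+a_j^2t^2$, so
\[
W[h^{(j)}](\xi,\xi)=a_j^2/h^{(j)}(x)\ge a_j .
\]
This subspace has dimension at least $n-j+1$. By the min-max principle, the $j$th smallest eigenvalue of $W[h]$ is at least $a_j/k$ for $j\le k$. Thus $H_k(W[h]^{-1})\le k^k/(a_1\cdots a_k)$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:key}
If $a_N\ge3Na_1$, then $a_1\cdots a_kR^q\le C$.
\end{lemma}

\begin{proof}
Define
\[
A=\frac{1-b}{1+b},\qquad \delta=\frac{Ab}{2},\qquad \eta=\frac{c_0\delta}{24},\qquad v=u+\eta h,\qquad Z=vr_1-\frac A2|X|^2.
\]
Then $u\le v\le(1+\eta)u\le2u$. Let $Z$ attain its maximum at $x_0$. Lemma \ref{lem:M} gives $Z(x_0)\ge c_0R^2$, so
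\begin{align}\label{eq:ur}
ur_1\ge c_0R^2/2\quad\text{at }x_0.
\end{align}
Define $\zeta$ by the identity $v\zeta-\frac A2|X|^2=Z(x_0)$. It satisfies the hypotheses of Lemma \ref{lem:r1}. From now on we compute at $x_0$. Differentiating the identity gives
\begin{align}\label{eq:crit}
v\zeta_i=-(r_1-r_i)v_i-r_id_i,\qquad d_i:=v_i-Au_i.
\end{align}
By \eqref{eq:conc} and \eqref{eq:L},
\[
\cL v=1+\eta P-v\cT,\qquad P:=\frac{F^{ij}W_{ij}[h]}{F}\ge\frac{F(W[h])}{fu^{-b}}>0.
\]
Now apply $\cL$ to the identity, and use Lemma \ref{lem:r1}, \eqref{eq:L}, and $\sum\om_ir_i\le r_1$. The terms containing $\cT$ cancel, and we are left with
\begin{align}\label{eq:max}
0\ge v(g_{11}+g_1^2-1)+r_1(1-A+\eta P)-A\inn{\D g}{\D u}+J,
\end{align}
where
\[
J=\frac{2\om_1}{r_1}v_1\zeta_1+\sum_{j>m}\frac{2\om_j}{r_j}\zeta_j\Big(\frac{v\zeta_j}{r_1-r_j}+v_j\Big).
\]
Substituting \eqref{eq:crit}, we find
\begin{align}\label{eq:J}
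vJ=-2\om_1v_1d_1+\sum_{j>m}2\om_j\Big(v_jd_j+\frac{r_jd_j^2}{r_1-r_j}\Big).
\end{align}
Since $|\D u|,|\D h|\le R$, we have $|v_id_i-(1-A)u_i^2|\le3\eta R^2$. Together with $2\om_1\le1$, $\sum\om_i=1$, and $u\le v$, this gives
\[
uJ\ge-(1-A)u_1^2-6\eta R^2.
\]
From $g=\log f-b\log u$ and $u_{11}=r_1-u$ we obtain
\begin{align*}
uv(g_{11}+g_1^2-1)&\ge-b(1+\eta)ur_1+(b+b^2)u_1^2-CuR,\\
-Au\inn{\D g}{\D u}&\ge Abu_1^2-CuR.
\end{align*}
Multiply \eqref{eq:max} by $u$ and insert these three bounds. The coefficient of $u_1^2$ is $b+b^2+Ab-(1-A)=b^2>0$. The coefficient of $ur_1$ is at least $\delta+\eta P$, because $1-A-b=2\delta$ and $b\eta\le\delta$. Therefore
\[
(\delta+\eta P)ur_1\le CuR+6\eta R^2.
\]
By \eqref{eq:ur} and the choice of $\eta$,
\[
\frac{c_0}{2}\Big(\frac\delta2+\eta P\Big)\le C\frac uR .
\]
This shows both $u(x_0)\ge cR$ and $P\le C$. Lemma \ref{lem:h} now yields $(a_1\cdots a_k)^{1/k}R^b\le CP\le C$.
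\end{proof}

\begin{lemma}\label{lem:flat}
We have $a_1^q(a_2\cdots a_{k+1})^2\le Ca_1^k$.
\end{lemma}

\begin{proof}
Let $Q(y)=\sum_{i\ge2}y_i^2/a_i^2$ for $y\in E_1^\perp$. Over $\{Q\le1/2\}$, the upper part of $\Si$ is the graph of a smooth concave function $w$ with $0\le w\le Na_1$. The function $w+4Na_1Q$ is at most $Na_1$ at the origin and at least $2Na_1$ on $\{Q=1/2\}$. So it has an interior minimum, where
\[
0\le-D^2w\le8Na_1\operatorname{diag}(a_2^{-2},\dots,a_N^{-2}).
\]
The ordered principal curvatures of the graph do not exceed the ordered eigenvalues of $-D^2w$. Hence $\si_k(\kappa)\le Ca_1^k(a_2\cdots a_{k+1})^{-2}$ at this point. On the other hand, the equation gives $\si_k(\kappa)\ge cu^q\ge ca_1^q$.
\end{proof}

\begin{proposition}\label{prop:neg}
We have $c\le u\le C$.
\end{proposition}

\begin{proof}
We first prove $R\le Ca_1$, for which we may assume $a_N\ge3Na_1$. Put
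\[
D=a_1\cdots a_{k+1},\qquad \Theta(t)=t^{1-q}\prod_{i=2}^{k+1}\min\{1,t/a_i\}\quad\text{for }a_1\le t\le a_{k+1}.
\]
Lemmas \ref{lem:flat} and \ref{lem:key} say, respectively, that
\begin{align}\label{eq:ends}
D\le C\Theta(a_1),\qquad D\le C(a_{k+1}/R)^q\,\Theta(a_{k+1}).
\end{align}
Since $a_{k+1}\le R$ and $\log\Theta$ is a concave function of $\log t$, it follows that
\begin{align}\label{eq:Theta}
\Theta\ge cD\quad\text{on }[a_1,a_{k+1}].
\end{align}

Let $\Pi=\operatorname{span}(E_1,\dots,E_{k+1})$. For $t\in[a_1,a_{k+1}]$, let $S_t$ be the set of $x\in\bS^n\cap\Pi$ with
\[
x_1>0,\qquad |x_i|\le\frac1N\min\Big\{1,\frac t{a_i}\Big\}\quad(2\le i\le k),\qquad \frac{t}{2Na_{k+1}}<x_{k+1}\le\frac{t}{Na_{k+1}}.
\]
Its $k$-dimensional measure is at least $c\prod_{i=2}^{k+1}\min\{1,t/a_i\}$. On $S_t$ we have
\[
\frac{t}{2N}\le a_{k+1}x_{k+1}\le u\le N\sum_ia_i|x_i|\le2Nt .
\]
Thus $\int_{S_t}u^{1-q}\ge c\Theta(t)$. Let $\ell=\lfloor\log_2(a_{k+1}/a_1)\rfloor$. The sets $S_t$ with $t=2^{-j}a_{k+1}$, $0\le j\le\ell$, are disjoint. Since $uF^k=f^ku^{1-q}$ and $\operatorname{vol}_{k+1}(K_\Pi)\le CD$, Lemma \ref{lem:proj} gives
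\[
\sum_{j=0}^{\ell}\Theta(2^{-j}a_{k+1})\le CD.
\]
By \eqref{eq:Theta} we get $\ell\le C$, that is, $a_{k+1}\le Ca_1$. The term $j=0$ and the second inequality in \eqref{eq:ends} give $R\le Ca_{k+1}$. Hence $R\le Ca_1\le C\min u$.

Finally, $F(W)\le u$ at a maximum of $u$, and $F(W)\ge u$ at a minimum. So $R^{1+b}\ge\min f$ and $(\min u)^{1+b}\le\max f$, and the proposition follows.
\end{proof}

\section{Gradient and diameter estimates for $1<p<k+1$}\label{sec:pos}

In this section $0<\al<1$, and $u$ is any solution of \eqref{eq:phi}. No symmetry is assumed. The first lemma is the computation behind the gradient estimate of \cite{HI}, carried out for a general weight and with the term $\cT$ retained.

\begin{lemma}\label{lem:grad}
Let $\chi$ be smooth on $(0,\infty)$, with $\chi>0$, $\chi'>0$, and $\chi''\le0$. Put $\tau=\chi'(u)/\chi(u)$. At a maximum point of $|X|/\chi(u)$, either $|X|=u$ or
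\[
|X|\Big(\frac su-\tau+\frac{\tau u}{f\vp(u)}\Big)\le C_0:=2+\max|\D\log f|.
\]
\end{lemma}

\begin{proof}
At this point $W\D u=\tau|X|^2\D u$. If $\D u\ne0$, we may choose the frame so that $\D u$ is parallel to some $e_l$, with $r_l=\tau|X|^2$. Using \eqref{eq:L} and $(\log\chi)''\le-\tau^2$, we get
\[
0\ge\cL\log\frac{|X|}{\chi(u)}\ge\frac{\inn{\D g}{\D u}+\om_lr_l-u}{|X|^2}-\frac{\om_l}{r_l}\tau^2|\D u|^2-\tau+\tau u\cT.
\]
The two terms containing $\om_l$ add up to $\om_l\tau(1-|\D u|^2/|X|^2)\ge0$. Moreover,
\[
\inn{\D g}{\D u}-u\ge\frac su(|X|^2-u^2)-|\D\log f||X|-u\ge\frac su|X|^2-C_0|X|.
\]
The lemma follows from $\cT\ge1/(f\vp(u))$.
\end{proof}

We also need an observation about a compact convex set $K'\ni0$ with support function $w$:
\begin{align}\label{eq:face}
\text{if $w^{1-\al/2}$ is Lipschitz and $w(x)=0$, then $K'\cap x^\perp=\{0\}$.}
\end{align}
Indeed, $w$ vanishes to order greater than one at $x$, whereas a nonzero $y\in K'\cap x^\perp$ would give $w(x\cos t+\frac{y}{|y|}\sin t)\ge|y|\sin t$.

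\begin{proposition}\label{prop:pos}
There is $\e_0\in(0,1)$, with the same dependence as $c$, such that the following hold.
\begin{enumerate}[(i)]
\item If $0\le\e\le\e_0$, then $R\le C$, $|\D u^{1-\al/2}|\le C$, and $K$ contains a ball of radius $c$.
\item If $0<\e\le\e_0$, then $u\ge c_\e$, where $c_\e>0$ depends also on $\e$.
\end{enumerate}
Moreover, there are $\al_0,\eta\in(0,1)$, depending only on $\|\log f\|_{C^1}$, such that
\begin{align}\label{eq:harnack}
u\ge\eta R\quad\text{whenever }\al_0\le\al<1\text{ and }0\le\e<1.
\end{align}
\end{proposition}

\begin{proof}
(i) Take $\chi=u^{\al/2}$. Since $s\ge\al$, Lemma \ref{lem:grad} gives $|X|\le2C_0u/\al$ at the maximum point. So $|X|\le CR^{1-\al/2}u^{\al/2}$ everywhere, and $|\D(u/R)^{1-\al/2}|\le C$.

This bound forces the inradius of $K$ to be at least $cR$. Otherwise the Blaschke selection theorem, applied to the bodies $K/R$, would give a convex set that contains $0$ and a unit vector and lies in a hyperplane, contrary to \eqref{eq:face}.

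Where a largest inscribed ball touches $\Si$, we have $W\ge cRI$, and so $cR\le f\vp(u)\le f\vp(R)$. At a maximum of $u$ we have $f\vp(R)\le R$. Therefore
\begin{align}\label{eq:R}
\min f\le(R+\e)^{1-\al}\le C .
\end{align}
For small $\e_0$ this gives $c\le R\le C$, and (i) follows.

(ii) Take $\chi=u$. Since $(s-1)/u\ge-1/\e$, at the maximum point either $|X|=u$ or
\[
\frac{\e^{1-\al}}{f}\frac{|X|}{u}\le C_0+\frac R\e .
\]
This bounds $|\D\log u|$, and (ii) follows from $R\ge c$.

To prove \eqref{eq:harnack}, let $\beta=\min f/\max f$, $\Lambda=2C_0/\beta$, and $\eta=\frac12e^{-\pi\Lambda}$. Take $\chi=u+\eta R$. The first inequality in \eqref{eq:R} gives $u/(f\vp(u))\ge\beta(u/R)^{1-\al}$. So at the maximum point either $|X|=u$ or
\[
\frac{|X|}{\chi}\Big[\frac{\al\chi}{u}-1+\beta\Big(\frac uR\Big)^{1-\al}\Big]\le C_0.
\]
The bracket is at least $2\al-1$ if $u\le\eta R$, and at least $\al-1+\beta\eta^{1-\al}$ if $u\ge\eta R$. Both numbers exceed $\beta/2$ when $\al$ is close to $1$. Then $|\D\log\chi|\le|X|/\chi\le\Lambda$ everywhere, and so $u+\eta R\ge e^{-\pi\Lambda}R=2\eta R$.
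\end{proof}

\section{Positive lower bound of curvature for $1-k<p<k+1$}\label{sec:curv}

A single weighted estimate covers the whole range.

\begin{lemma}\label{lem:C2}
Every solution of \eqref{eq:phi} satisfies $ur_1\le CR^2/(1+\al)$, where $C$ depends only on $\max|\D^2\log f|$.
\end{lemma}

\begin{proof}
The derivation of \eqref{eq:max} and \eqref{eq:J} used neither symmetry nor the form of $g$. We repeat it with $A=\eta=0$, at a maximum of $ur_1$. Then $v_id_i=u_i^2$, and we get
\[
0\ge u(g_{11}-1)+r_1-u_1^2/u.
\]
By \eqref{eq:s}, $ug_{11}\ge s(r_1-u)-u_1^2/u-Cu$. Hence $(1+s)u(r_1-u)\le2u_1^2+Cu^2$, and the claim follows since $s\ge\al$.
\end{proof}

\begin{remark}\label{rem:reg}
Suppose that $R$ is bounded and $u$ has a positive lower bound on an open set. There $r_1$ is bounded by Lemma \ref{lem:C2}, and $1/r_n\le r_1^{k-1}\si_k(\kappa)$ is bounded by the equation. So \eqref{eq:phi} is concave and uniformly elliptic on this set. The Evans--Krylov and Schauder estimates then bound all derivatives of $u$ on its compact subsets.
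\end{remark}

For completeness we include the estimate for $p=1$, which is due to Guan and Guan \cite{GG}.

\begin{lemma}\label{lem:p=1}
Let $\al=0$. A solution invariant under a group $G$ without fixed points satisfies $c\le u\le C$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:r1} with $\zeta\equiv\max r_1$ gives $r_1/f\le r_1\cT\le C$ at a maximum of $r_1$. As in Remark \ref{rem:reg}, $cI\le W\le CI$ everywhere. By Blaschke's rolling theorem there are $z,z'\in\R^N$ with $c+\inn zx\le u(x)\le C+\inn{z'}x$. Averaging over $G$ removes the linear terms.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

For $p\ge k+1$, existence and uniqueness hold by \cite{GRW,Lee,MWW}, and uniqueness implies invariance. So let $-1<\al<1$. Let $G$ be the group in part (i), or the trivial group in parts (ii) and (iii), where $\al>0$. If $\al>0$, fix $\e\in(0,\e_0]$.

We first solve \eqref{eq:phi} by a degree argument, as in \cite{GG,HI}. Consider the $G$-invariant solutions of
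\[
F(W[u])-f^t\vp(u)=0,\qquad 0\le t\le1.
\]
They lie between two positive constants by Proposition \ref{prop:neg}, Lemma \ref{lem:p=1}, or Proposition \ref{prop:pos}, according to the sign of $\al$. By Remark \ref{rem:reg}, they form a compact subset of the open set $\{u>0,\ W[u]>0\}$ in the space of $G$-invariant $C^{4,1/2}$ functions. Hence the degree for second order elliptic operators \cite{Li} is defined on a neighborhood of this subset and does not depend on $t$.

At $t=0$ the only solution is a constant $\rho$, by Lemma \ref{lem:iso}. The linearized operator there is
\[
\tfrac1n\big(\Delta+n(1-s(\rho))\big),\qquad 0<n(1-s(\rho))<2n.
\]
The eigenvalues of $-\Delta$ are $0,n,2n+2,\dots$. So a kernel occurs only if $\al=0$. It then consists of linear functions, and no nonzero linear function is $G$-invariant. The degree is therefore $\pm1$, and \eqref{eq:phi} has a $G$-invariant solution. This proves part (i) for $1-k<p\le1$.

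\medskip

Now let $0<\al<1$, and call this solution $u_\e$. By Proposition \ref{prop:pos}(i), along a sequence $\e\to0$ the functions $u_\e$ converge uniformly to the support function $u$ of a $G$-invariant convex body $K\ni0$ with nonempty interior, and $u^{1-\al/2}$ is Lipschitz. By Remark \ref{rem:reg}, $u$ is smooth on $\Omega=\{u>0\}$, where $W>0$ and $F(W)=fu^\al$.

By \eqref{eq:face}, every outer normal at a point of $\partial K\setminus\{0\}$ belongs to $\Omega$. Thus the immersion $X=\D u+ux$ maps $\Omega$ onto $\partial K\setminus\{0\}$. Its fibers are the sets of outer normals at single points. They are connected and discrete, so $X$ is injective. Hence $\partial K$ is a generalized solution, which proves part (ii).

If $G$ has no fixed points, the centroid of $K$ is the origin, so the solution is regular. This completes part (i). If $\al\ge\al_0$, the solution is regular by \eqref{eq:harnack}, which gives the existence in part (iii).

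\medskip

It remains to prove uniqueness for $\al$ close to $1$. Normalize regular solutions $(u,\mu)$ of \eqref{eq:mu} so that $u$ has mean value one. For $\al_0\le\al<1$, estimate \eqref{eq:harnack} with $\e=0$ gives $\eta\le u\le1/\eta$. Evaluating the equation at the extrema of $u$ places $\mu$ between positive constants independent of $\al$. Lemma \ref{lem:C2} and Remark \ref{rem:reg} then bound $W^{-1}$ and all derivatives of $u$, uniformly in $\al$. So, as $\al\uparrow1$, all normalized solutions converge smoothly to the unique normalized solution $(u_*,\mu_*)$ for $\al=1$.

At $(u_*,\mu_*)$ and $\al=1$, the derivative of $\log F(W)-\log(\mu f)-\al\log u$ in the direction $(u_*w,\mu_*m)$ is
\[
u_*\cL w+2F^{-1}F^{ij}(u_*)_iw_j-m .
\]
If this vanishes, then evaluation at the extrema of $w$ gives $m=0$. By the strong maximum principle $w$ is constant, and the normalization gives $w=0$. The linearization of the normalized problem is thus injective. It is Fredholm of index zero on $C^{2,1/2}\times\R$, hence invertible. By the implicit function theorem, for $\al$ near $1$ there is only one normalized solution near $(u_*,\mu_*)$. This proves part (iii). \qed

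\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

\subsection*{Proof of (i)}
Put $\gamma=(n-k)/k$ and $\theta=1-k-p\in[0,2k/n]$. Suppose that an invariant regular solution exists. Then $u^2=U(t)$, where $t=x_N^2$ and $U$ is smooth on $[0,1]$. Set
\[
A=U-tU',\qquad B=U+(1-t)U',
\]
so that $U=(1-t)A+tB$, $U'=B-A$, $A'=-tU''$, and $B'=(1-t)U''$. Writing $x=(x',x_N)$, we have $X=(Ax',Bx_N)/u$. So $n-1$ principal radii equal $A/u$. The remaining one is $r=u_{\phi\phi}+u$, where $t=\sin^2\phi$, and it satisfies
\begin{align}\label{eq:mer}
ur=\frac{AB}{U}+2t(1-t)U''.
\end{align}
In particular $A>0$. Also $B>0$. For $t>0$ this holds because $X_N$ has the sign of $x_N$, by symmetry and strict convexity, and for $t=0$ it follows from \eqref{eq:mer}.

Since $\si_k(\kappa)=\binom{n-1}{k-1}(u/A)^k\big(\gamma+\frac{A}{ur}\big)$, equation \eqref{eq:Lp} reads
\begin{align}\label{eq:ode}
\gamma+\frac{A}{ur}=\la'(\gamma+t)A^kU^{\theta/2}
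\end{align}
for some $\la'>0$. Define
\[
\Psi=\log\Big(\gamma+\frac{A}{ur}\Big)-\log\Big(\gamma+\frac UB\Big).
\]
By \eqref{eq:mer}, $\Psi(0)=\Psi(1)=0$, and $U''=-\rho\Psi$ on $(0,1)$ for a positive continuous function $\rho$. Differentiating $\Psi$ with the help of \eqref{eq:ode}, we get $\Psi'=Q+YU''$, where
\[
Q=\frac1{\gamma+t}+(B-A)\Big(\frac{\theta}{2U}-\frac1{\gamma B+U}\Big),\qquad Y=\frac{(1-t)U}{B(\gamma B+U)}-\frac{kt}{A}.
\]

We claim that $Q>0$. If $B\ge A$, this follows from $\theta\ge0$ and $\gamma B+U\ge(\gamma+t)B$. If $B<A$, then $B\le U$, so
\[
\frac1{\gamma B+U}\ge\frac{k}{nU}\ge\frac\theta{2U},
\]
and the second term of $Q$ is nonnegative.

Thus $\Psi'+\rho Y\Psi>0$, and $\Psi(t)\exp\int_{1/2}^t\rho Y$ is strictly increasing on $(0,1)$. Since $Y(0)>0>Y(1)$, the exponential factor is bounded near both endpoints. The product therefore tends to zero at both endpoints, a contradiction. \qed

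\begin{remark}
Taking $A=1$ and $B$ constant shows that, for $p=1-k$, the ellipsoid $u^2=1-t+Bt$ solves \eqref{eq:Lp} with $\psi=\gamma+t+(1-t)/B$ and $\la=\binom{n-1}{k-1}$. As $B\to\infty$, these data converge smoothly to a positive function while the diameters diverge. So Proposition \ref{prop:neg} fails at $p=1-k$ for even solutions as well.
\end{remark}

\subsection*{Proof of (ii)}
Let $d$ be the distance on $\bS^n$ from a point $e$. Given $M>1$, choose a smooth $f\ge1$ with $f=M$ on $\{d\le\pi/6\}$ and $f=1$ on $\{d\ge\pi/3\}$, and put $\psi=f^{-k}$. Suppose that a regular solution exists. After a dilation, $R=1$ and
\[
\mu^kf^ku^{p-1}H_k(\kappa)=1 .
\]
Below, $c$ and $C$ depend only on $n$, $k$, and $p$. We first show that $\mu\ge c$.

Since $\int_\Si\inn\nu e=0$, the set where $\inn\nu e\le1/2$ carries at least a third of the area $|\Si|$. On this set $f=1$. By H\"older's inequality, and since $\mu^ku^pH_k\le u$,
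\[
\frac{|\Si|}3\le\mu^k\int_\Si u^{p-1}H_k\le\Big(\int_\Si u\Big)^{\frac{p-1}p}\Big(\mu^k\int_\Si H_k\Big)^{\frac1p}.
\]
Let $a_1\le\dots\le a_N$ be the semi-axes of the John ellipsoid of $K$, with directions $E_i$, and let $V=a_1\cdots a_N$. The quantities $|\Si|$, $\int_\Si u$, and $\int_\Si H_k$ are multiples of intrinsic volumes of $K$. Comparison with inscribed and circumscribed boxes gives
\[
|\Si|\ge\frac{cV}{a_1},\qquad \int_\Si u\le CV,\qquad \int_\Si H_k\le\frac{CV}{a_1\cdots a_{k+1}}.
\]
Therefore
\begin{align}\label{eq:mu-low}
a_1\cdots a_{k+1}\le C\mu^ka_1^p.
\end{align}
Choose a unit vector $y\in K$ and a $(k+1)$-dimensional subspace $\Pi$ containing $E_1,\dots,E_k$ and $y$. Since $uF^k\ge\mu^k\max\{\inn xy,0\}^p$, Lemma \ref{lem:proj} gives $\mu^k\le Ca_1\cdots a_k$. With \eqref{eq:mu-low} we get $a_1\le a_{k+1}\le Ca_1^p$. As $p>1$, this means $a_1\ge c$. Since also $a_1\le1$, \eqref{eq:mu-low} gives $\mu\ge c$.

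We finish with the usual dead-core comparison for sublinear absorption. On the cap $\{d\le\pi/6\}$, \eqref{eq:conc} and $u\le u^\al$ give
\[
\Delta u\ge nF(W)-nu\ge n(cM-1)u^\al.
\]
The function $z=(6d/\pi)^{2/(1-\al)}$ is $C^2$ on the cap and satisfies $\Delta z\le Cz^\al$. The difference $u-z$ is positive at $e$ and nonpositive on the boundary. At its positive interior maximum,
\[
0\ge\Delta(u-z)\ge\big(n(cM-1)-C\big)u^\al.
\]
This is impossible for large $M$. \qed

\begin{thebibliography}{99}

\bibitem{BCD}
{\sc Brendle, S., Choi, K., and Daskalopoulos, P.}
Asymptotic behavior of flows by powers of the Gaussian curvature.
{\em Acta Math. 219} (2017), 1--16.

\bibitem{CD}
{\sc Choi, K., and Daskalopoulos, P.}
Uniqueness of closed self-similar solutions to the Gauss curvature flow.
Preprint (2016).

\bibitem{CW00}
{\sc Chou, K.-S., and Wang, X.-J.}
A logarithmic Gauss curvature flow and the Minkowski problem.
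{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17} (2000), 733--751.

\bibitem{CW06}
{\sc Chou, K.-S., and Wang, X.-J.}
The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry.
{\em Adv. Math. 205} (2006), 33--83.

\bibitem{GLM}
{\sc Gao, S., Li, H., and Ma, H.}
Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow.
{\em NoDEA Nonlinear Differential Equations Appl. 25} (2018), Paper No. 45.

\bibitem{GG}
{\sc Guan, B., and Guan, P.}
Convex hypersurfaces of prescribed curvatures.
{\em Ann. of Math. (2) 156} (2002), 655--673.

\bibitem{GRW}
{\sc Guan, P., Ren, C., and Wang, Z.}
Global $C^2$-estimates for convex solutions of curvature equations.
{\em Comm. Pure Appl. Math. 68} (2015), 1287--1325.

\bibitem{GX}
{\sc Guan, P., and Xia, C.}
$L^p$ Christoffel--Minkowski problem: the case $1<p<k+1$.
{\em Calc. Var. Partial Differential Equations 57} (2018), Paper No. 69.

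\bibitem{HI}
{\sc Hu, Y., and Ivaki, M. N.}
Prescribed $L_p$ curvature problem.
{\em Adv. Math. 442} (2024); arXiv:2312.02122.

\bibitem{HI26}
{\sc Hu, Y., and Ivaki, M. N.}
Capillary $L_p$-curvature problem.
arXiv:2602.21832 (2026).

\bibitem{KLP}
{\sc Kwong, K.-K., Lee, H., and Pyo, J.}
Weighted Hsiung--Minkowski formulas and rigidity of umbilical hypersurfaces.
{\em Math. Res. Lett. 25} (2018), 597--616.

\bibitem{Lee}
{\sc Lee, T.}
An eigenvalue problem for prescribed curvature equations.
arXiv:2304.07614 (2023).

\bibitem{Li}
{\sc Li, Y. Y.}
Degree theory for second order nonlinear elliptic operators and its applications.
{\em Comm. Partial Differential Equations 14} (1989), 1541--1578.

\bibitem{MWW}
{\sc Mei, X., Wang, G., and Weng, L.}
Prescribed $L_p$ quotient curvature problem and related eigenvalue problem.
arXiv:2402.12314 (2024).

\bibitem{MWW25}
{\sc Mei, X., Wang, G., and Weng, L.}
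Prescribed $L_p$ curvature problem for convex capillary hypersurface.
arXiv:2512.16686 (2025).

\bibitem{Ros}
{\sc Ros, A.}
Compact hypersurfaces with constant higher order mean curvatures.
{\em Rev. Mat. Iberoamericana 3} (1987), 447--453.

\bibitem{Sch}
{\sc Schneider, R.}
{\em Convex bodies: the Brunn--Minkowski theory}, expanded ed.
Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
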